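\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\title{Alpert multiwavelets and Legendre-Angelesco polynomials from a rescaled beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geronimo, Iliev and Van Assche expressed Alpert's multiwavelets through type I Legendre-Angelesco polynomials and found explicit formulas for both. We prove their theorem using only the beta integral and linear algebra. Rescaling the beta integral produces a sequence of piecewise polynomials with a triangular moment matrix. The type I polynomials on and next to the diagonal are combinations of at most two terms of this sequence, and the multiwavelets are obtained by orthonormalizing it. Existence and uniqueness come out of the same argument.
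\end{abstract}

\section{Introduction}

A wavelet with many vanishing moments has small inner products with smooth functions, which leads to sparse representations of integral operators. For this purpose Alpert \cite{Alpert} replaced the Haar wavelet by $n$ orthonormal piecewise polynomials with $n,n+1,\ldots,2n-1$ vanishing moments. A different basis of the same space was studied in \cite{GM,GI}. Alpert's own functions were determined by Geronimo, Iliev and Van Assche \cite{GIV}. Their main theorem, which is spread over several propositions, expands the multiwavelets in type I Legendre-Angelesco polynomials, gives these polynomials in closed form, and writes every multiwavelet as an explicit determinant.

The proof in \cite{GIV} has two parts. The expansion comes from the general theory of multiple orthogonal polynomials: it uses the uniqueness and the basis property of the type I polynomials, the type II polynomials and their symmetries, the biorthogonality of the two types, and the nearest neighbor recurrence relations. The closed forms are written down in advance and verified by computing their Mellin transforms through residues and interpolation. Leurs and Van Assche \cite{LV} later extended the closed forms to Jacobi weights. They check the orthogonality conditions case by case with two binomial sum identities, take uniqueness from the general theory, and do not treat the multiwavelets.

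We replace both parts by one observation. Dilate the function $(1-|x|)^n$ on $[-1,1]$ by the factor $\sqrt{1+t}$, keeping its integral fixed. Its moment of order $2j$ is multiplied by $(1+t)^j$, so the coefficient of $t^n$ is a piecewise polynomial whose first nonzero moment has order $2n$. Together with their odd analogues, these functions form a basis with a triangular moment matrix, from which the whole theorem can be read off. None of the general theory just listed is needed, nothing has to be guessed, and even and odd functions are handled together.

The formulas below are those of \cite{GIV}; our contribution is the proof. Its ingredients have precedents. Orthonormalizing from the largest number of vanishing moments downwards is the procedure of \cite{Alpert} and \cite{GIV}. Removing moments by varying a scale is Richardson extrapolation, which is used in statistics to build kernels of higher order \cite{SS}. The coefficient formula \eqref{coef} is a relative of the Rodrigues formulas that \cite{GIV} deduces from the Mellin transforms, and of the generating function of the Konhauser polynomials (see \cite{Carlitz}). Up to normalization and a change of variable, the polynomials $p_n$ and $q_n$ are among the biorthogonal polynomials of \cite{MT}.

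Section \ref{sec:def} has the definitions and Section \ref{sec:basis} constructs the basis. The main theorem consists of Proposition \ref{prop:Q} in Section \ref{sec:LA} and Proposition \ref{prop:f} in Section \ref{sec:f}. We finish by evaluating the entries of the determinants, the Fourier transforms and the Legendre coefficients. The side results of \cite{GIV} on type II polynomials, recurrence relations and scaling matrices are neither used nor reproved.

\section{Alpert multiwavelets and type I polynomials}
\label{sec:def}

Let $S_n$ be the $2n$-dimensional space of real functions that are polynomials of degree at most $n-1$ on each of $(-1,0)$ and $(0,1)$. We write
\[
 M_r(f)=\int_{-1}^1 f(x)x^r\,dx,\qquad \langle f,g\rangle=\int_0^1 f(x)g(x)\,dx,
\]
and $(a)_n=a(a+1)\cdots(a+n-1)$. The \emph{Alpert multiwavelets} of multiplicity $n\ge1$ are functions $f_1,\ldots,f_n$ such that
\begin{enumerate}
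\item $f_k\in S_n$;
\item $f_k(-x)=(-1)^{n+k-1}f_k(x)$;
\item $f_1,\ldots,f_n$ are orthonormal in $L^2(-1,1)$;
\item $M_r(f_k)=0$ for $0\le r<n+k-1$.
\end{enumerate}
The \emph{type I Legendre-Angelesco polynomial} with index $(n,m)$ is a function
\[
 Q_{n,m}=A_{n,m}\chi_{(-1,0)}+B_{n,m}\chi_{(0,1)},
\]
where $A_{n,m}$ and $B_{n,m}$ are polynomials of degree at most $n-1$ and $m-1$ (the zero polynomial has degree $-1$), such that
\begin{equation}\label{typeI}
 M_r(Q_{n,m})=0\quad(0\le r<n+m-1),\qquad M_{n+m-1}(Q_{n,m})=1.
\end{equation}
We assume neither existence nor uniqueness for either family. Both definitions ask for piecewise polynomials whose first moments vanish, so we begin by finding all such functions.

\section{A triangular basis}
\label{sec:basis}

For $n\ge0$ and $\epsilon\in\{0,1\}$ let
\begin{align*}
 K(x,t)&=(1+t)^{-(1+\epsilon)/2}\Bigl(1-\frac{x}{\sqrt{1+t}}\Bigr)^n\\
 &=\sum_{k=0}^n\binom nk(-x)^k(1+t)^{-(k+1+\epsilon)/2}.
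\end{align*}
Define $u_{2n+\epsilon}$ on $(0,1)$ as the Taylor coefficient of $t^n$ in $K$. By the binomial series,
\begin{equation}\label{coef}
 u_{2n+\epsilon}(x)=[t^n]K(x,t)
 =\sum_{k=0}^n(-1)^{n-k}\binom nk\binom{n+\frac{k+\epsilon-1}2}{n}x^k .
\end{equation}
This polynomial of degree $n$ is called $q_n$ in \cite{GIV} when $\epsilon=0$, and $p_n$ when $\epsilon=1$. We extend $u_m$ to $(-1,0)$ with the parity of $m$:
\[
 u_{2n}(x)=q_n(|x|),\qquad u_{2n+1}(x)=\sgn(x)\,p_n(|x|).
\]

\begin{proposition}\label{prop:beta}
For $s>-1$,
\begin{equation}\label{mellin}
 \int_0^1u_{2n+\epsilon}(x)x^s\,dx=\binom{(s-\epsilon)/2}{n}\frac{n!}{(s+1)_{n+1}}.
\end{equation}
\end{proposition}

\begin{proof}
Put $y=x/\sqrt{1+t}$ in the beta integral $\int_0^1(1-y)^ny^s\,dy=n!/(s+1)_{n+1}$. This gives
\[
 \int_0^{\sqrt{1+t}}K(x,t)x^s\,dx=(1+t)^{(s-\epsilon)/2}\frac{n!}{(s+1)_{n+1}}.
\]
For $t>0$ the interval $[1,\sqrt{1+t}]$ has length at most $t$, and $0\le K\le t^n$ on it. Replacing the upper limit by $1$ therefore changes the left side by $O(t^{n+1})$ as $t\downarrow0$. Now compare the coefficients of $t^n$, integrating the finite sum for $K$ term by term.
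\end{proof}

By symmetry, $M_r(u_{2n+\epsilon})$ vanishes unless $r=2j+\epsilon$ with an integer $j\ge0$. In that case it is twice \eqref{mellin} at $s=r$, a positive multiple of $\binom jn$, which is zero for $j<n$. Hence
\begin{equation}\label{tri}
 M_r(u_m)=0\quad(r<m),\qquad
 \mu_m:=M_m(u_m)=\frac{2\,n!\,m!}{(m+n+1)!}>0,
\end{equation}
where $n=\lfloor m/2\rfloor$. The main theorem uses only these values of the moments.

\begin{proposition}\label{prop:span}
For $0\le m\le 2n-1$, the functions $u_m,\ldots,u_{2n-1}$ are a basis of
\[
 \{f\in S_n:\ M_r(f)=0\text{ for }0\le r<m\}.
\]
\end{proposition}

\begin{proof}
By \eqref{tri}, if $\ell$ is the least index with $c_\ell\ne0$, then the first nonzero moment of $\sum_i c_iu_i$ has order $\ell$. Thus the $2n$ functions $u_0,\ldots,u_{2n-1}\in S_n$ are independent and span $S_n$, and the first $m$ moments of a combination vanish exactly when $c_0=\cdots=c_{m-1}=0$.
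\end{proof}

\section{Legendre-Angelesco polynomials}
\label{sec:LA}

Let $\rho_n=\binom{n+(n-1)/2}{n}\big/\binom{n+n/2}{n}>0$ be the ratio of the leading coefficients of $q_n$ and $p_n$.

\begin{proposition}\label{prop:Q}
For $n\ge0$ the following type I polynomials exist, are unique, and are given by
\begin{equation}\label{Q}
\begin{gathered}
 Q_{n+1,n+1}=\frac{u_{2n+1}}{\mu_{2n+1}},\\
 Q_{n+1,n}=\frac{u_{2n}-\rho_nu_{2n+1}}{\mu_{2n}},\qquad
 Q_{n,n+1}=\frac{u_{2n}+\rho_nu_{2n+1}}{\mu_{2n}}.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
All three are sought in $S_{n+1}$. By Proposition \ref{prop:span} and \eqref{tri}, the only solution of \eqref{typeI} in this space for the index $(n+1,n+1)$ is $u_{2n+1}/\mu_{2n+1}$. For the other two indices the solutions are $(u_{2n}+\lambda u_{2n+1})/\mu_{2n}$ with $\lambda\in\mathbb R$. The numerator is $(q_n+\lambda p_n)(x)$ on $(0,1)$ and $(q_n-\lambda p_n)(-x)$ on $(-1,0)$. Its degree drops below $n$ on the right exactly when $\lambda=-\rho_n$, and on the left exactly when $\lambda=\rho_n$.
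\end{proof}

Restricting \eqref{Q} to the two intervals gives the formulas as they appear in \cite[\S4.1]{GIV}. With $b_n=\binom{n+n/2}{n}\mu_{2n}=2(\frac n2+1)_n\frac{(2n)!}{(3n+1)!}$, they read
\begin{align*}
 B_{n+1,n+1}(x)=-A_{n+1,n+1}(-x)&=\frac{(3n+2)!}{2\,n!\,(2n+1)!}\,p_n(x),\\
 b_nB_{n+1,n}(x)=b_nA_{n,n+1}(-x)&=\binom{n+\frac n2}{n}q_n(x)-\binom{n+\frac{n-1}2}{n}p_n(x),\\
 b_nB_{n,n+1}(x)=b_nA_{n+1,n}(-x)&=\binom{n+\frac n2}{n}q_n(x)+\binom{n+\frac{n-1}2}{n}p_n(x).
\end{align*}
The bounds on the degrees are attained. Indeed, for $n\ge1$ the coefficients of $x^k$ in $q_n$ and $p_n$ have the ratio $\prod_{i=1}^n\frac{k+2i-1}{k+2i}$, which increases strictly with $k$, so only the leading term cancels in $q_n-\rho_np_n$.

\section{Formulas for the multiwavelets}
\label{sec:f}

\begin{proposition}\label{prop:f}
For every $n\ge1$ the Alpert multiwavelets $f_1,\ldots,f_n$ exist, and each is unique up to sign. With suitable signs, the following statements hold.
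\begin{enumerate}
\item[(a)] The sequence $f_n,f_{n-1},\ldots,f_1$ is the Gram-Schmidt orthonormalization of $u_{2n-1},u_{2n-2},\ldots,u_n$ in $L^2(-1,1)$.

\item[(b)] The function $f_n$ is a multiple of $Q_{n,n}$. More generally, with $a_{j+1}=2\rho_j\frac{2j+1}{3j+2}$ and real numbers $c_j,d_j$ depending on $n$ and $k$,
\[
 f_k=\begin{cases}
 \displaystyle\sum_{j=(n+k)/2}^{n}c_jQ_{j,j},& n+k\text{ even},\\[16pt]
 \displaystyle\sum_{j=(n+k-1)/2}^{n-1}d_j\bigl(Q_{j+1,j}+\tfrac12a_{j+1}Q_{j+1,j+1}\bigr),& n+k\text{ odd}.
 \end{cases}
\]

\item[(c)] Put $g_i=u_{2n-1-2i}$ if $k=n-2\ell$, and $g_i=u_{2n-2-2i}$ if $k=n-1-2\ell$, so that on $(0,1)$ the function $g_i$ is $p_{n-1-i}$ or $q_{n-1-i}$, respectively. Let $\Delta_\ell=\det(\langle g_i,g_j\rangle)_{i,j=0}^{\ell}$ and $\Delta_{-1}=1$. Then
\begin{equation}\label{det}
 f_k(x)=\frac1{\sqrt{2\Delta_\ell\Delta_{\ell-1}}}
 \begin{vmatrix}
 \langle g_0,g_0\rangle&\cdots&\langle g_0,g_\ell\rangle\\
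 \vdots&&\vdots\\
 \langle g_{\ell-1},g_0\rangle&\cdots&\langle g_{\ell-1},g_\ell\rangle\\
 g_0(x)&\cdots&g_\ell(x)
 \end{vmatrix}.
\end{equation}
In particular, on $(0,1)$,
\[
 f_n=\frac{p_{n-1}}{\sqrt{2\langle p_{n-1},p_{n-1}\rangle}},\qquad
 f_{n-1}=\frac{q_{n-1}}{\sqrt{2\langle q_{n-1},q_{n-1}\rangle}}\quad(n\ge2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:span}, conditions 1 and 4 say that $f_k$ lies in the space $U_k=\spn(u_{n+k-1},\ldots,u_{2n-1})$, of dimension $n-k+1$. These spaces are nested, so condition 3 then says that $f_k,\ldots,f_n$ is an orthonormal basis of $U_k$ for every $k$. Up to signs, the sequence in (a) is the only one with this property. Even functions are orthogonal to odd ones, so the Gram-Schmidt process acts on each parity separately and
\begin{equation}\label{parity}
 f_k\in\spn\{u_m:\ n+k-1\le m\le 2n-1,\ \ m\equiv n+k-1\ (\mathrm{mod}\ 2)\}.
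\end{equation}
Condition 2 is therefore automatic. This proves existence, uniqueness and (a).

By \eqref{Q} and $\mu_{2j+1}/\mu_{2j}=(2j+1)/(3j+2)$ we have
\[
 u_{2j-1}=\mu_{2j-1}Q_{j,j},\qquad
 u_{2j}=\mu_{2j}\bigl(Q_{j+1,j}+\tfrac12a_{j+1}Q_{j+1,j+1}\bigr),
\]
so (b) is a restatement of \eqref{parity}.

Part (c) is the usual formula for the Gram-Schmidt process applied to $g_0,\ldots,g_\ell$, on whose span the inner product of $L^2(-1,1)$ is $2\langle\cdot,\cdot\rangle$. Indeed, the determinant $D$ in \eqref{det} is orthogonal to $g_0,\ldots,g_{\ell-1}$, contains $g_\ell$ with coefficient $\Delta_{\ell-1}>0$, and satisfies $\langle D,g_\ell\rangle=\Delta_\ell$. Hence $2\langle D,D\rangle=2\Delta_\ell\Delta_{\ell-1}$.
\end{proof}

This completes the proof of the main theorem. The evaluations that accompany it are obtained from \eqref{mellin} as in \cite[\S5]{GIV}, but for both parities at once.

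\subsection{Inner products}

\begin{proposition}\label{prop:gram}
Let $\delta=1-\epsilon$, $0\le k\le n$ and $n\ge\delta$. Then
\begin{multline*}
 \langle u_{2n+\epsilon},u_{2k+\epsilon}\rangle
 =(-1)^{n+k}\frac{(-k)_\delta\,(\frac12-\delta)_n}{(n+\delta+1)!}\\
 \times{}_4F_3\left(\begin{matrix}k+1,\ \delta+\frac12,\ \frac{\delta-k}2,\ \frac{\delta-k+1}2\\[3pt]
 \delta+\frac12-n,\ \frac{n+\delta+2}2,\ \frac{n+\delta+3}2\end{matrix};1\right).
\end{multline*}
This is $\langle p_n,p_k\rangle$ for $\delta=0$ and $\langle q_n,q_k\rangle$ for $\delta=1$. The right side is $0$ when $k<\delta$.
\end{proposition}

\begin{proof}
Expand $u_{2k+\epsilon}$ in powers $x^r$, $r\le k$, by \eqref{coef}, and apply \eqref{mellin}. If $r\equiv\epsilon\pmod 2$, then $(r-\epsilon)/2$ is an integer in $[0,n)$ and the term vanishes. The terms with $r=2j+\delta$ give
\[
 (-1)^{n+k}\sum_{j\ge0}\frac{(-k)_{2j+\delta}\,(k+1)_j\,(\frac12-\delta-j)_n}{j!\,(n+\delta+1+2j)!}.
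\]
This is the stated series, because $(a)_{2j}=4^j(\frac a2)_j(\frac{a+1}2)_j$ and, for nonintegral $a$, $(a-j)_n=(a)_n(1-a)_j/(1-a-n)_j$.
\end{proof}

The condition $n\ge\delta$ excludes only $\langle q_0,q_0\rangle=1$. This entry must also be excluded from the formula in \cite{GIV}, and it never occurs in \eqref{det}.

\subsection{Fourier transforms}

\begin{proposition}\label{prop:fourier}
For $m\ge0$ and $n=\lfloor m/2\rfloor$,
\[
 \hat u_m(t):=\int_{-1}^1u_m(x)e^{ixt}\,dx
 =\frac{2\,n!\,(it)^m}{(m+n+1)!}\;
 {}_1F_2\left(\begin{matrix}n+1\\[2pt]\frac{m+n+2}2,\ \frac{m+n+3}2\end{matrix};-\frac{t^2}4\right).
\]
\end{proposition}

\begin{proof}
We have $\hat u_m(t)=\sum_r(it)^rM_r(u_m)/r!$. Only the orders $r=m+2j$ with $j\ge0$ contribute, and for these \eqref{mellin} gives
\[
 \frac{M_r(u_m)}{r!}=\frac{2\,n!\,(n+1)_j}{j!\,(m+n+1)!\,(m+n+2)_{2j}}.
\]
Now apply the formula for $(a)_{2j}$.
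\end{proof}

The Fourier transform of any $f_k$ is found by replacing each $g_i$ in the last row of \eqref{det} by $\hat g_i$.

\subsection{Legendre coefficients}

The algorithm of \cite[\S6]{GIV} is Proposition \ref{prop:f}(a) in matrix form. Let $h=\lfloor n/2\rfloor$. On $(0,1)$, the multiwavelets that are odd functions, listed by increasing index, form the vector $G(p_h,\ldots,p_{n-1})^T$, where $G$ is upper triangular with positive diagonal. Let $\Phi_n$ be the vector of the first $n$ orthonormal Legendre polynomials on $[0,1]$, with positive leading coefficients. Then $(p_0,\ldots,p_{n-1})^T=L\Phi_n$, where $L$ is lower triangular with positive diagonal. The orthonormality of the two systems gives
\[
 G^{-1}(G^{-1})^T=2\bigl(\langle p_i,p_j\rangle\bigr)_{i,j=h}^{n-1},\qquad
 LL^T=\bigl(\langle p_i,p_j\rangle\bigr)_{i,j=0}^{n-1}.
\]
Thus $G^{-1}$ and $L$ are upper and lower Cholesky factors of known matrices, and the Legendre coefficients are the rows of $(0\ \ G)L$. For the even functions, use $q_j$ and $h=\lceil n/2\rceil$.

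\begin{thebibliography}{9}

\bibitem{Alpert}
B.~K. Alpert, \emph{A class of bases in $L^2$ for the sparse representation of integral operators}, SIAM J. Math. Anal. 24 (1993), 246--262.

\bibitem{Carlitz}
L. Carlitz, \emph{A note on certain biorthogonal polynomials}, Pacific J. Math. 24 (1968), 425--430.

\bibitem{GI}
J.~S. Geronimo and P. Iliev, \emph{A hypergeometric basis for the Alpert multiresolution analysis}, SIAM J. Math. Anal. 47 (2015); arXiv:1403.0483.

\bibitem{GIV}
J.~S. Geronimo, P. Iliev and W. Van Assche, \emph{Alpert multiwavelets and Legendre-Angelesco multiple orthogonal polynomials}, SIAM J. Math. Anal. 49 (2017), 626--645. Our references are to the version arXiv:1603.01986.

\bibitem{GM}
J.~S. Geronimo and F. Marcell\'an, \emph{On Alpert multiwavelets}, Proc. Amer. Math. Soc. 143 (2015), 2479--2494.

\bibitem{LV}
M. Leurs and W. Van Assche, \emph{Jacobi-Angelesco multiple orthogonal polynomials on an $r$-star}, Constr. Approx. 51 (2020); arXiv:1804.07512.

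\bibitem{MT}
H.~C. Madhekar and N.~K. Thakare, \emph{Biorthogonal polynomials suggested by the Jacobi polynomials}, Pacific J. Math. 100 (1982), 417--424.

\bibitem{SS}
W.~R. Schucany and J.~P. Sommers, \emph{Improvement of kernel type density estimators}, J. Amer. Statist. Assoc. 72 (1977), 420--423.

\end{thebibliography}

\end{document}
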